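# Universal functions on ω₁ in the classical forcing models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Miller model contains a universal function $[\omega_1]^2\to\omega$. The Laver model contains a universal graph on $\omega_1$ but no $(1,\omega_1)$-weakly universal function. There is no such weakly universal function in the Mathias, Hechler or random model, and CPA implies that there is one. We settle all three problems and the conjecture in Guzmán's paper on this subject.

## 1. Introduction

A function $U:[\omega_1]^2\to\kappa$ is *universal* if for every $F:[\omega_1]^2\to\kappa$ there is an injection $h:\omega_1\to\omega_1$ with $F(\alpha,\beta)=U(h(\alpha),h(\beta))$. For $\kappa=2$ this is a *universal graph*.

A function $U:[\omega_1]^2\to\omega$ is *$(1,\omega_1)$-weakly universal*, or just *weakly universal*, if for every $F:[\omega_1]^2\to\omega$ there are an injection $h$ and a map $e:\omega\to\omega$ with
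$$F(\alpha,\beta)=e(U(h(\alpha),h(\beta))).$$
We then say that $(h,e)$ *embeds* $F$. If $e$ can always be taken finite-to-one, $U$ is *$(1,\omega)$-weakly universal*.

*Stick*, a consequence of ♣, says that there are $\omega_1$ infinite subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ contains one of them.

### Previous results

* Shelah [S] and Mekler [Me] proved that universal graphs and functions are consistent with ¬CH, using forcings designed for the purpose.
* Shelah and Steprāns [SS] obtained universal graphs by alternating Miller or Laver reals with P-ideal dichotomy forcing. They showed that there can be a universal graph without a universal function into $\omega$. They also showed that stick + ¬CH excludes universal graphs.
* Inamdar (see [SS], [G]) showed that Martin's axiom for Knaster posets yields a weakly universal function.
* Guzmán [G] proved that there is no weakly universal function in the Cohen or side-by-side Sacks model, and that there is one in the Sacks model.

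Guzmán asked what happens in the random, Hechler, Laver, Miller and Mathias models, whether CPA yields a weakly universal function, and whether the Sacks model has a $(1,\omega)$-weakly universal function. He conjectured that stick + ¬CH excludes the latter. I know of no earlier solutions.

### New results

**Theorem A.** In the Miller model there are universal functions $[\omega_1]^2\to\omega$ and $[\omega_1]^2\to\omega_1$. In the Laver model there is a universal graph.

**Theorem B.** There is no weakly universal function in the Laver, Mathias, Hechler or random model. Nonexistence is also consistent with Martin's axiom for posets with property $K_3$, with $\mathfrak c$ arbitrarily large.

**Theorem C.**

1. If $\mathbb R^2$ is covered by $\omega_1$ graphs of continuous functions and their reflections in the diagonal, there is a weakly universal function. In particular, $\mathrm{CPA}_{\rm prism}$ implies that there is one.
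2. Stick + ¬CH implies that there is no $(1,\omega)$-weakly universal function. There is none in the Sacks model.

Thus the P-ideal dichotomy forcing of [SS] is not needed to obtain universal graphs from Miller or Laver reals. The Laver model strengthens both Guzmán's nonexistence theorem and the Shelah–Steprāns separation: a universal graph does not even yield a weakly universal function.

The main new tool is the construction in Section 3. It also shows that **stick, and hence ♣, fails in the Miller, Laver and Mathias models**. The published version of [Mi] claims ♣ for a class of countable support iterations that includes some forcing $\mathfrak h>\omega_1$. Its author's revised version is confined to bounding forcings. We use neither version.

## 2. Preliminaries

Fix injections $\iota_\xi:\xi\to\omega$ for $\xi<\omega_1$, in the ground model when forcing is involved. Stronger conditions are smaller. Countable sets of colours are identified with $\omega$.

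Except in Section 7, trees consist of strictly increasing finite sequences of natural numbers. We put $\operatorname{succ}_T(t)=\{k:t^\frown k\in T\}$, and $T_t$ is the set of nodes of $T$ comparable with $t$. In a *Miller tree*, each node has one or infinitely many immediate successors, and each node extends to a splitting node. The *stem* is the first splitting node. In a *Laver tree*, all nodes extending the stem split. A Mathias condition $(u,A)$ is identified with the Laver tree of increasing continuations of $u$ inside $A$. An extension is *pure* if it has the same stem.

A *scheme* is a family of trees $\langle S_\nu:\nu\in\omega^{<\omega}\rangle$ such that the $S_{\nu^\frown j}$, for $j\in\omega$, are subtrees of $S_\nu$ whose stems extend distinct immediate successors of $\operatorname{stem}S_\nu$. Its *fusion* $T$ is the downward closure of all the stems. This is a Miller tree whose splitting nodes are these stems, and $T_{\operatorname{stem}S_\nu}\subseteq S_\nu$. It is a Laver tree if each step lengthens the stem by exactly one.

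The Miller, Laver, Mathias and Sacks models are the extensions of a model $V$ of CH by the corresponding countable support iterations of length $\omega_2$. Write $V_\alpha=V[G_\alpha]$. We use the following standard facts; see [A] and [BJ, Chapters 6–8].

* **(F1)** These iterations are proper and $\omega_2$-cc. Every subset of $\omega_1$ in the final model lies in some $V_\alpha$ with $\alpha<\omega_2$. Such a $V_\alpha$ satisfies CH. The next $\omega$ steps are equivalent to the iteration of length $\omega$ defined in $V_\alpha$, which has a dense subset of size $\omega_1$.
* **(F2)** Countable support iterations of Miller or Laver forcing have the Laver property. That is, if $\langle B_n\rangle$ is a ground-model sequence of finite sets, then for each $f\in\prod B_n$ in the extension there is a ground-model $S$ with $f(n)\in S(n)\subseteq B_n$ and $|S(n)|\le 2^n$ for all $n$. Also, Laver forcing decides among finitely many alternatives by pure extension.
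* **(F3)** $V\cap\omega^\omega$ is nonmeagre in the Miller model. $V\cap2^\omega$ is non-null in the Laver model [JS].
* **(F4)** In the Laver and Mathias models, $\mathfrak b=\omega_2$ and every strong measure zero set is countable ([L], [BJ]).

## 3. Thin names

Work in a model $W$ of CH. Let $Q$ be Miller or Laver forcing, and let $P$ be its countable support iteration of length $\omega$. Let $\ell$ be the generic real at coordinate $0$.

For $p\in P$ we assume that the trivial condition of $P_n$ forces $p(n)\in Q$. Let $L_p(n)$ be the $P_n$-name for the length of the stem of $p(n)$. In particular, $L_p(0)$ is an integer.

The first lemma moves long stems down one coordinate.

**Lemma 1.** Given $q,b_0,b_1,\ldots\in P$, there is $p\le q$ such that for all $n\ge1$:

(a) $p\Vdash L_p(n)\ge\ell(n)$.

(b) If $\sigma$ is a splitting node of $p(0)$ and $i\le k$, then $p$ forces
$$\big(\sigma^\frown k\subset\ell\ \wedge\ b_i\in G\ \wedge\ L_{b_i}(n)\ge k\big)\ \Longrightarrow\ L_p(n-1)\ge k.$$

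*Proof.* It suffices to find $q'\le q$ with the following property. For $n\ge1$, $i\le k$ and $\sigma$ splitting in $q'(0)$, the condition $q'$ forces
$$\big(\sigma^\frown k\subset\ell\ \wedge\ b_i\in G\ \wedge\ L_{b_i}(n)\ge k\big)\ \Longrightarrow\ L_q(n)\ge k.\tag{1}$$
Indeed, in $W[G_n]$ the name $L_q(n+1)$ becomes a $Q$-name. Let $p(n)$ be an extension of $q'(n)$ that decides it. Make the stem of $p(n)$ at least as long as the decided value and, if $n\ge1$, at least as long as $\ell(n)$. Splitting nodes of $p(0)$ split in $q'(0)$, so (a) and (b) follow.

Once $q'(0)$ is chosen, put
$$K=\{\ell(|\sigma|):\sigma\subset\ell\text{ is a splitting node of }q'(0)\}.$$
For $n\ge1$, work in $W[G_n]$ and put $T=q(n)$ and $t_i=\operatorname{stem}b_i(n)$. Call $t\in T$ *safe* if there is no $i$ such that
$$t_i\subseteq t,\qquad |t_i|>|\operatorname{stem}T|,\qquad K\cap[i,|t_i|]\ne\emptyset.$$

It is enough that $q'\restriction n$ force all nodes of $q'(n)$ to be safe. For under the hypothesis of (1), $k\in K\cap[i,|t_i|]$. Also $t_i$ is an initial segment of the $n$th generic real, so it lies in $q'(n)$. Safety then gives $|\operatorname{stem}T|\ge|t_i|\ge k$.

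*Laver forcing.* Let $q'(0)=q(0)$, and let $q'(n)$ be the set of safe nodes of $T$. Every deleted cone has a root $t_i$ longer than the stem, with $i\le|t_i|$. There are finitely many such roots on each level, so $q'(n)$ is a Laver tree.

*Miller forcing.* Take a countable $M\prec H(\theta)$ containing $P$, $q$ and $\langle b_i\rangle$. Say that $K$ is *sparse over $N$* if for every $\psi\in N\cap\omega^\omega$ there are infinitely many $m$ with $K\cap[m,\psi(m)]=\emptyset$. We arrange in addition that $q'\restriction n$ forces $K$ to be sparse over $M[G_n]$, for each $n\ge1$.

For coordinate $0$, list the $Q$-names in $M$ for elements of $\omega^\omega$ as $\dot\psi_j$, each infinitely often. Build a scheme with $S_\emptyset=q(0)$. Suppose $S_\nu$ has stem $t$. For each $a\in\operatorname{succ}_{S_\nu}(t)$, extend $(S_\nu)_{t^\frown a}$ to decide $\dot\psi_{|\nu|}(a+1)$, say as $v$, and delete the successors $\le v$ of the new stem. The resulting trees are the $S_{\nu^\frown j}$. Let $q'(0)$ be the fusion.

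If $t^\frown a\subset\ell$, then $a\in K$ and the next element of $K$ exceeds $v$. So $K\cap[a+1,v]=\emptyset$. Since $a\ge|\nu|$, the set $K$ is forced to be sparse over $M[G_1]$.

For coordinate $n\ge1$, work in $W[G_n]$ with $q'\restriction n\in G_n$. (Otherwise put $q'(n)=q(n)$.) The countable elementary submodel $N=M[G_n]$ contains $T$ and $\langle t_i\rangle$. List its $Q$-names for elements of $\omega^\omega$ as $\dot\psi_j$, each infinitely often. We build a scheme of trees, each in $N$ and each with a safe stem, starting from $S_\emptyset=T$.

Suppose $S_\nu\in N$ has safe stem $t$. Inside $N$, choose sequences $\langle a_m\rangle$, $\langle R_m\rangle$ and $\langle v_m\rangle$ such that:

* $a_0<a_1<\cdots$ lie in $\operatorname{succ}_{S_\nu}(t)$, and $t^\frown a_m\not\subseteq t_i$ for $i<m$;
* $R_m\le(S_\nu)_{t^\frown a_m}$ and $R_m\Vdash\dot\psi_{|\nu|}(m)=v_m$.

By sparseness, infinitely many $m\ge|\nu|$ satisfy
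$$K\cap[m,\max(v_m,|\operatorname{stem}R_m|)]=\emptyset.$$
For these $m$ the stem of $R_m$ is safe. Indeed, if $t_i\subseteq\operatorname{stem}R_m$ and $t_i\not\subseteq t$, then $t^\frown a_m\subseteq t_i$. Hence $i\ge m$ and $K\cap[i,|t_i|]=\emptyset$.

Take these $R_m$ as the $S_{\nu^\frown j}$, and let $q'(n)$ be the fusion. All its nodes are safe, and it forces $K$ to be sparse over $M[G_{n+1}]$. ∎

**Definition.** Let $\dot A$ be a $P$-name for a subset of a set in $W$, and let $\sigma$ be a finite increasing sequence. A finite set $a$ is *$\sigma$-possible for $\dot A$* if, for infinitely many $k$, some condition forces $\sigma^\frown k\subset\ell$ and $a\subseteq\dot A$. The name is *thin* if there is $c\in\omega^\omega$ such that, for all $\sigma$, every $\sigma$-possible set has size at most $c(|\sigma|)$.

**Lemma 2.** There is a thin name $\dot X$ for an uncountable subset of $\omega_1$.

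*Proof.* List a dense subset of $P$ as $\langle q_\xi:\xi<\omega_1\rangle$, with each member appearing uncountably often. Recursively obtain $p_\xi\le q_\xi$ from Lemma 1, taking $b_{\iota_\xi(\eta)}=p_\eta$ for $\eta<\xi$ and the other $b_i$ trivial. By density, $X=\{\xi:p_\xi\in G\}$ is forced to be uncountable.

Suppose $\{\xi_0<\dots<\xi_n\}$ is $\sigma$-possible, where $n=|\sigma|+1$. Then $\sigma$ splits in every $p_{\xi_j}(0)$. Choose $k$ larger than $L_{p_{\xi_n}}(0)$ and all $\iota_{\xi_{j+1}}(\xi_j)$, and a generic $G$ containing all $p_{\xi_j}$, such that $\sigma^\frown k\subset\ell$.

By (a), $L_{p_{\xi_0}}(n)\ge\ell(n)>k$. Applying (b) repeatedly gives
$$L_{p_{\xi_j}}(n-j)\ge k\qquad(j\le n).$$
For $j=n$ this contradicts the choice of $k$. So $c(m)=m+1$ works. ∎

**Corollary 3.** Stick fails in the Miller, Laver and Mathias models.

*Proof.* If $S\in W$ and $r\Vdash S\subseteq\dot X$, then every finite subset of $S$ is $\sigma$-possible for $\sigma=\operatorname{stem}r(0)$. So $S$ is finite. By (F1), any family of $\omega_1$ subsets of $\omega_1$ lies in some $W=V_\alpha$. This settles the Miller and Laver cases.

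For Mathias forcing, Lemma 1 holds with $2i+4\le k$ in place of $i\le k$, which suffices for Lemma 2. To see this, put $q'(0)=q(0)$. For $n\ge1$ write $q(n)=(u,A)$, and call $i$ *relevant* if $|t_i|\ge|u|+i+2$. At step $i$, choose $y_i\in A$ different from all earlier $y$'s and $z$'s. If $i$ is relevant, also choose an entry $z_i$ of $t_i$ outside $u\cup\{y_0,\dots,y_i\}$.

Then $q'(n)=(u,\{y_i:i\in\omega\})$ contains no relevant $t_i$. So the hypothesis of (1) gives $k<L_q(n)+i+2$, whence $k<2L_q(n)$. Define $p$ as before, with $L_p(n-1)\ge2L_q(n)$. ∎

**Lemma 4.** There is a thin name $\dot g$ for the graph of a function $\omega_1\to\omega_1$.

*Proof.* We may use $\omega_1\times\omega$ as the range. Put
$$g(\beta)=(\xi,\ell(\iota_\xi(\beta))),\qquad\text{where }\xi=\min(X\setminus(\beta+1)).$$
Let $a$ be $\sigma$-possible for $\dot g$. The ordinals $\xi$ occurring in its values form a $\sigma$-possible set for $\dot X$, so there are at most $|\sigma|+1$ of them. If $(\beta,(\xi,v))\in a$, then $\iota_\xi(\beta)<|\sigma|$, since otherwise $v\ge k$ for infinitely many $k$. As $a$ is a function, $|a|\le|\sigma|(|\sigma|+1)$. ∎

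## 4. Proof of Theorem A

Keep the notation of Section 3, with $Q$ Miller or Laver forcing and $W=V_\alpha$. For $q\in P$ and $t\in q(0)$, let $q_t$ be $q$ with $q(0)$ replaced by $q(0)_t$.

The next lemma adapts an argument from Laver's proof of the consistency of the Borel conjecture [L].

**Lemma 5.** Let $\dot A$ be a thin name for a subset of $\omega$, with bound $c$. Every $p\in P$ has an extension $q$ such that, for each splitting node $\sigma$ of $q(0)$, the set
$$a(\sigma)=\{x: q_{\sigma^\frown k}\nVdash x\notin\dot A\text{ for infinitely many }k\in\operatorname{succ}_{q(0)}(\sigma)\}$$
has size at most $2^{|\sigma|}c(|\sigma|)$.

*Proof.* Apply (F2) over $W[\ell]$ to the function $n\mapsto A\cap\ell(n)$. After extending $p$, we obtain a name $\dot S$, depending only on coordinate $0$, such that $p$ forces
$$\dot A\cap\ell(n)\in\dot S(n)\subseteq\mathcal P(\ell(n))\quad\text{and}\quad|\dot S(n)|\le2^n\qquad\text{for all }n.$$
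Using a scheme, find $T\le p(0)$ such that for each splitting node $\sigma$ of $T$:

* for $k\in\operatorname{succ}_T(\sigma)$, the tree $T_{\sigma^\frown k}$ decides $\dot S(|\sigma|)$, say as $\{y_i^{\sigma,k}:i<2^{|\sigma|}\}$, with repetitions allowed;
* for each $i$, the sets $y_i^{\sigma,k}$ converge in $\mathcal P(\omega)$ to some $y_i^\sigma$ as $k\to\infty$.

For Laver forcing, the first clause needs only pure extensions, because there are finitely many possible values once $k$ is fixed. The second clause is obtained by thinning the successors, using compactness. Let $q$ be $p$ with $p(0)$ replaced by $T$.

Fix $\sigma$. Let $I$ be the set of $i$ such that, for infinitely many $k$, some extension of $q_{\sigma^\frown k}$ forces $\dot A\cap k=y_i^{\sigma,k}$. For $i\in I$, every finite subset of $y_i^\sigma$ is $\sigma$-possible, so $|y_i^\sigma|\le c(|\sigma|)$.

Let $x\in a(\sigma)$. By the pigeonhole principle there is one $i$ such that, for infinitely many $k$, some extension of $q_{\sigma^\frown k}$ forces $x\in\dot A\cap k=y_i^{\sigma,k}$. Hence $a(\sigma)\subseteq\bigcup_{i\in I}y_i^\sigma$. ∎

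The use of category and measure in the next lemma follows an idea of [SS].

**Lemma 6.** Let $\kappa=\omega$ for Miller forcing and $\kappa=2$ for Laver forcing. Let $\dot A\in W$ be a thin name for a subset of $\omega$, and let $f\in\kappa^\omega\cap W$. Then $P$ forces that some $u\in\kappa^\omega$ from the original ground model $V$ agrees with $f$ on $\dot A$.

*Proof.* Below a given condition, take $q$ and the sets $a(\sigma)$ from Lemma 5. Put $T=q(0)$. For $\sigma$ splitting and $k\in\operatorname{succ}_T(\sigma)$, let $\sigma_k$ be the stem of $T_{\sigma^\frown k}$, and put
$$d_{\sigma,k}=a(\sigma_k)\setminus a(\sigma).$$
If $x\in a(\sigma_k)$, then $q_{\sigma^\frown k}\nVdash x\notin\dot A$. So, for fixed $\sigma$, each $x$ lies in only finitely many $d_{\sigma,k}$. In particular, these finite sets are pairwise disjoint along some infinite set of indices $k$.

It follows that the Borel set
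$$E_\sigma=\{u\in\kappa^\omega: u\restriction d_{\sigma,k}=f\restriction d_{\sigma,k}\text{ for infinitely many }k\}$$
is comeagre and invariant under finite changes. In the Laver case $|\sigma_k|=|\sigma|+1$, so the sizes of the $d_{\sigma,k}$ are bounded independently of $k$. Then $E_\sigma$ has measure one, by the second Borel–Cantelli lemma.

By (F3), there is $u\in V\cap\bigcap_\sigma E_\sigma$. After a finite change, $u$ agrees with $f$ on $a(\operatorname{stem}T)$. At each splitting node $\sigma$, keep only the successors $k$ for which $u$ and $f$ agree on $d_{\sigma,k}$. This gives a condition $T'\le T$. By induction, $u$ and $f$ agree on $a(\tau)$ for every splitting node $\tau$ of $T'$.

Let $q'$ be $q$ with $T'$ in place of $T$. If $r\le q'$ forces $x\in\dot A$, then $\tau=\operatorname{stem}r(0)$ splits in $T'$ and $x\in a(\tau)$. So $u(x)=f(x)$. ∎

**Proof of Theorem A.** Let $\kappa\in\{\omega,\omega_1\}$ in the Miller case and $\kappa=2$ in the Laver case.

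Work in $V$. By CH there are $\omega_1$ triples $(\delta,u,l)$ with $\omega\le\delta<\omega_1$, $u\in\kappa^\delta$ and $l\in\omega_1\times\omega_1$. Assign to them distinct countable ordinals $\zeta=\zeta(\delta,u,l)\ge\delta$. Define $U$ and a labelling $\lambda:\omega_1\to\omega_1\times\omega_1$ by
$$\lambda(\zeta)=l,\qquad U(\eta,\zeta)=u(\eta)\quad(\eta<\delta).$$
Fill in the remaining values arbitrarily.

Let $F:[\omega_1]^2\to\kappa$ be in the final model, and choose $W=V_\alpha$ containing $F$. Let $g\in W[G]=V_{\alpha+\omega}$ be given by Lemma 4. In $W[G]$ we recursively construct an increasing $h:\omega_1\to\omega_1$ such that
$$\lambda(h(\beta))=(\beta,g(\beta)),\qquad U(h(\gamma),h(\beta))=F(\gamma,\beta)\quad(\gamma<\beta).$$

Suppose $h\restriction\beta$ is defined. Put $A=h[\beta]$, and choose a countably infinite ordinal $\delta\supseteq A$. The labelling $\lambda$ maps $A$ injectively into the graph of $g$. Choose a name $\dot A$ for $A$ that is forced by the trivial condition to be a subset of $\delta$ with this property; one can interpret it as $\emptyset$ wherever the property fails. If $a$ is $\sigma$-possible for $\dot A$, then $\lambda[a]$ has the same size and is $\sigma$-possible for $\dot g$. So $\dot A$ is thin.

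For $\eta<\delta$, let $f(\eta)=F(\gamma,\beta)$ if the first coordinate $\gamma$ of $\lambda(\eta)$ is below $\beta$, and let $f(\eta)=0$ otherwise. Then $f\in W$.

Identify $\delta$ with $\omega$ by a bijection in $V$. If $\kappa=\omega_1$, do the same for a countably infinite ordinal containing the range of $f$. Lemma 6 gives $u\in\kappa^\delta\cap V$ agreeing with $f$ on $A$. Put $h(\beta)=\zeta(\delta,u,(\beta,g(\beta)))$. For $\gamma<\beta$,
$$U(h(\gamma),h(\beta))=u(h(\gamma))=f(h(\gamma))=F(\gamma,\beta).\qquad∎$$

## 5. Theorem B for the Laver and Mathias models

Consider the following weakening of stick.

**(IE)** There is a family $\mathcal S$ of $\omega_1$ countably infinite partial functions from $\omega_1$ to $\omega_1$ such that every $h:\omega_1\to\omega_1$ agrees with some $s\in\mathcal S$ at infinitely many points.

**Theorem 7.** Assume (IE) and $\mathfrak b>\omega_1$. If there is a weakly universal function, then every subset of $2^\omega$ of size $\omega_1$ has strong measure zero.

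*Proof.* Let $U$ be weakly universal, with $U(\zeta,\zeta)=0$ by convention. Let $Y=\{x_\beta:\beta<\omega_1\}\subseteq2^\omega$. Enumerate the domain of each $s\in\mathcal S$ without repetition as $\{\alpha^s_n:n\in\omega\}$.

Since $\mathfrak b>\omega_1$, there are a positive $d\in\omega^\omega$ and a nondecreasing unbounded $w\in\omega^\omega$ such that, for all $s\in\mathcal S$, $\zeta<\omega_1$ and $\beta>\sup\operatorname{dom}s$,
$$U(s(\alpha_n^s),\zeta)<d(n)\quad\text{and}\quad\iota_\beta(\alpha_n^s)\ge w(n)\qquad\text{for almost all }n.$$
For $w$, we use that each of the $\omega_1$ functions $n\mapsto\iota_\beta(\alpha_n^s)$ tends to infinity.

Let $m\in\omega^\omega$ be arbitrary. Choose $v\in\omega^\omega$ with $v(i)\ge m(n)$ whenever $w(n)\le i$. Put
$$F(\alpha,\beta)=x_\beta\restriction v(\iota_\beta(\alpha))\qquad(\alpha<\beta).$$
Let $(h,e)$ embed $F$, where $e:\omega\to2^{<\omega}$. Choose $s\in\mathcal S$ such that $I=\{n:h(\alpha_n^s)=s(\alpha_n^s)\}$ is infinite. Define
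$$C_n=\{e(i)\restriction m(n): i<d(n),\ |e(i)|\ge m(n)\}.$$
If $\beta>\sup\operatorname{dom}s$, then $x_\beta\restriction m(n)\in C_n$ for almost all $n\in I$.

So, for every $m$, all but countably many points of $Y$ can be covered using at most $d(n)$ cylinders of length $m(n)$ for each $n$. The function $d$ does not depend on $m$.

This gives strong measure zero. Given prescribed lengths $\langle k_i\rangle$, split the even indices into consecutive blocks of sizes $d(n)$, and let $m(n)$ be the largest $k_i$ in block $n$. Use the odd indices for the countably many remaining points. ∎

By (F4), it remains to prove (IE) in the two models.

Call $Y\subseteq\omega_1\times\omega_1$ *wide* if its domain is uncountable. Let $M\prec H(\theta)$ be countable and $\delta=M\cap\omega_1$. A function $s:\delta\to\delta$ *hits $M$* if its graph meets every wide $Y\in M$. Such functions exist, because each of the countably many sets $Y\cap M$ has infinite domain.

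**Lemma 8.** Let $Q$ be Laver or Mathias forcing, let $p\in Q\cap M$, and let $s$ hit $M$. Some $(M,Q)$-generic $q\le p$ forces that $s$ hits $M[G]$.

*Proof.* Let $\langle E_n:n\in\omega\rangle$ list the sets $D\cap M$, for dense open $D\in M$, together with the sets
$$E_{\dot Y}=\{r\in Q\cap M:(\exists x\in s)\ r\Vdash x\in\dot Y\},$$
where $\dot Y\in M$ is a name for a wide set. Call $r\in Q\cap M$ *$n$-settled* if either $r\in E_n$ or $r$ has no pure extension in $E_n$. Every condition in $M$ has an $n$-settled pure extension in $M$. We construct $q\le p$ such that:

$(*)$ For every $r\le q$ and every $n$, some $n$-settled $r_0$ has a common pure extension with $r$.

For Laver forcing, build a scheme of trees from $M$, starting with $p$. Given $S_\nu$ with stem $t$, choose pure extensions $S_\nu\ge R_0\ge R_1\ge\cdots$ with $R_n$ $n$-settled. Choose distinct $k_n\in\operatorname{succ}_{R_n}(t)$, and put $S_{\nu^\frown n}=(R_n)_{t^\frown k_n}$. Let $q$ be the fusion. If $r\le q$ has stem $t$, deleting the successors $k_0,\dots,k_{n-1}$ from $r$ gives a pure extension of $R_n$.

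For Mathias forcing, let $p=(u,A_0)$. At step $j$ we have $a_0<\dots<a_{j-1}$ and an infinite $A_j\in M$ above them. For each pair $(t,n)$ with $t\subseteq\{a_i:i<j\}$ and $n\le j$ in turn, shrink the current set to some $B\in M$ such that $(u\cup t,B)$ is $n$-settled. Let $a_j$ be the minimum of the final set, and let $A_{j+1}$ be the rest. Put $q=(u,\{a_j:j\in\omega\})$. If $(u\cup t,C)\le q$, then $(u\cup t,C\setminus a_j)$ witnesses $(*)$ for large $j$.

Now let $r\le q$ and $E_n=E_{\dot Y}$. Extend $r$ to force into $\dot Y$ a specific pair with first coordinate at least $\delta$. Take $r_0$ and a common pure extension $r'$ from $(*)$. The set
$$Y'=\{x:\text{some pure extension of }r_0\text{ forces }x\in\dot Y\}$$
belongs to $M$, and its domain is not contained in $\delta$. So it is wide and meets $s$. By elementarity, $r_0$ has a pure extension in $E_n$. Being settled, $r_0$ lies in $E_n$. Hence $r'\Vdash s\cap\dot Y\ne\emptyset$.

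If instead $E_n=D\cap M$, first extend $r$ into $D$. Then $r_0$ has a pure extension in $D$, hence one in $D\cap M$. So $r'\le r_0\in D\cap M$. This proves that $q$ is generic. ∎

**Proposition 9.** (IE) holds in the Laver and Mathias models.

*Proof.* Work in $V$. Let $M$ contain the iteration $\langle P_\gamma:\gamma\le\omega_2\rangle$, and let $s$ hit $M$. Call $q\in P_\gamma$ *suitable* if it is $(M,P_\gamma)$-generic and forces that $s$ hits $M[G_\gamma]$. We prove the proper iteration lemma [A] with "suitable" in place of "generic", by induction on $\gamma\in M$:

> Let $\alpha\le\gamma$ be in $M$. Suppose a suitable $q\in P_\alpha$ forces $\dot p\in P_\gamma\cap M$ and $\dot p\restriction\alpha\in G_\alpha$. Then there is a suitable $q^*\in P_\gamma$ with $q^*\restriction\alpha=q$ and $q^*\Vdash\dot p\in G_\gamma$.

The successor step $\gamma=\beta+1$ follows from the induction hypothesis and Lemma 8, applied to $M[G_\beta]$ in $V[G_\beta]$.

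For limit $\gamma$, take $\alpha=\alpha_0<\alpha_1<\cdots$ in $M$, cofinal in $M\cap\gamma$. List the dense open subsets of $P_\gamma$ in $M$ as $D_n$, and the $P_\gamma$-names for wide sets in $M$ as $\dot Y_n$. Starting from $q$ and $\dot p$, construct suitable $q_n\in P_{\alpha_n}$ and names $\dot p_n$ such that $q_n$ forces $\dot p_n\in P_\gamma\cap M$ and $\dot p_n\restriction\alpha_n\in G_{\alpha_n}$.

At step $n$, work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. The set
$$Y'=\{x:(\exists r\le p_n)\ r\restriction\alpha_n\in G_{\alpha_n}\text{ and }r\Vdash x\in\dot Y_n\}$$
belongs to $M[G_{\alpha_n}]$. It is wide, since it contains the value of $\dot Y_n$ in a further extension preserving $\omega_1$. Pick $x\in s\cap Y'$.

By elementarity and the genericity of $q_n$, there is $p_{n+1}\le p_n$ in $D_n\cap M$ with $p_{n+1}\restriction\alpha_n\in G_{\alpha_n}$ and $p_{n+1}\Vdash x\in\dot Y_n$. The induction hypothesis, applied to $\dot p_{n+1}\restriction\alpha_{n+1}$, gives $q_{n+1}$.

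As in the usual proof, $q^*=\bigcup_nq_n$ forces every $\dot p_n$ into $G_\gamma$. It is therefore suitable, which completes the induction.

Finally, let $p$ be a condition and $\dot h$ a name for a function $\omega_1\to\omega_1$. Choose $M$ containing both, and choose $s$ hitting $M$. A suitable extension of $p$ forces that $s$ meets $\dot h\restriction(\omega_1\setminus\beta)$ for every $\beta<\delta$. So it forces $s\cap\dot h$ to be infinite. By CH, $V$ has only $\omega_1$ countable partial functions from $\omega_1$ to $\omega_1$, and (IE) follows. ∎

## 6. The rest of Theorem B

A poset has *property $K_3$* if every $\omega_1$-sequence of conditions has an uncountable subsequence in which any three conditions have a common extension. Every σ-centred poset has this property, and finite support iteration preserves it. We use Guzmán's device of coding a real into every infinite part of a column of $F$.

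**Theorem 10.** A finite support iteration of atomless $K_3$ posets, of length $\mu$ with $\operatorname{cf}\mu>\omega_1$, forces that there is no weakly universal function.

*Proof.* Any $U:[\omega_1]^2\to\omega$ lies in an intermediate model $V_\alpha$. Work in $W=V_{\alpha+\omega_1}$. Cohen reals are added at limit stages of countable cofinality, so we can choose $x_\beta\in2^\omega\setminus V_{\alpha+\beta}$ for $\beta<\omega_1$. Put $F(\gamma,\beta)=x_\beta\restriction\iota_\beta(\gamma)$ for $\gamma<\beta$.

Suppose a condition $p$ of the remaining iteration forces that $(\dot h,\dot e)$ embeds $F$. Choose $p_\beta\le p$ forcing $\dot h(\beta)=\zeta_\beta$. Take an uncountable $Z$ such that any three $p_\beta$ with indices in $Z$ have a common extension. For $\gamma<\beta,\beta'$ in $Z$ we get
$$U(\zeta_\gamma,\zeta_\beta)=U(\zeta_\gamma,\zeta_{\beta'})\ \Longrightarrow\ F(\gamma,\beta)=F(\gamma,\beta').$$
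So $W$ contains functions $e_\gamma:\omega\to2^{<\omega}$ with $F(\gamma,\beta)=e_\gamma(U(\zeta_\gamma,\zeta_\beta))$ for $\gamma<\beta$ in $Z$.

Let $S$ consist of the first $\omega$ elements of $Z$. By the ccc, $\langle\zeta_\gamma,e_\gamma:\gamma\in S\rangle\in V_{\alpha+\beta_0}$ for some $\beta_0<\omega_1$. For $\beta\in Z$ above $\beta_0$ and $\sup S$,
$$x_\beta=\bigcup_{\gamma\in S}e_\gamma(U(\zeta_\gamma,\zeta_\beta))\in V_{\alpha+\beta_0},$$
a contradiction. ∎

This covers the Hechler model, obtained by a finite support iteration of length $\omega_2$. It also covers the usual iteration forcing $\mathrm{MA}(K_3)+\mathfrak c=\mu$, where $\mu=\mu^{<\mu}>\omega_1$. Thus "Knaster" cannot be replaced by "$K_3$" in Inamdar's theorem.

**The random model.** Force with the measure algebra on $2^\mu$, where $\mu\ge\omega_2$. Any $U$ lies in $V[G\restriction J]$ for some $J\in V$ of size $\omega_1$. In $V$, choose pairwise disjoint countably infinite sets $B_\beta\subseteq\mu\setminus J$ for $\beta<\omega_1$. Let $x_\beta$ be the random real on $B_\beta$. Put $F(n,\beta)=x_\beta(n)$ for $n<\omega\le\beta$, and $F=0$ elsewhere.

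Suppose $(h,e)$ embeds $F$. Then $e$ and $h\restriction\omega$ lie in $V[G\restriction C]$ for some countable $C\in V$. Since $x_\beta(n)=e(U(h(n),h(\beta)))$, every $x_\beta$ with $\beta\ge\omega$ lies in $V[G\restriction(J\cup C)]$. This is false when $B_\beta\cap C=\emptyset$. Theorem B is proved. ∎

## 7. Proof of Theorem C

### Part 1

Under CH there is a universal function, so assume $\mathfrak c>\omega_1$. Geschke, Goldstern and Kojman [GGK] proved that the number of continuous functions needed to cover the square, together with their reflections, is the same for $\mathbb R$ and $2^\omega$, and is at least $\mathfrak d$. So $\mathfrak d=\omega_1$, and there is a family $\Phi$ of $\omega_1$ continuous self-maps of $2^\omega$ such that any $x,y$ satisfy $y=\varphi(x)$ or $x=\varphi(y)$ for some $\varphi\in\Phi$.

Given $Z\subseteq2^\omega$ of size at most $\omega_1$, pick $r\notin\{\varphi(z):\varphi\in\Phi,\ z\in Z\}$. Then $Z\subseteq\{\varphi(r):\varphi\in\Phi\}$.

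As $\mathfrak d=\omega_1$, the space $\omega^\omega$ is a union of $\omega_1$ continuous images of $2^\omega$. By composing, we get a family $\Psi$ of $\omega_1$ continuous maps $2^\omega\to\omega^\omega$ such that every subset of $\omega^\omega$ of size at most $\omega_1$ is contained in $\{\psi(r):\psi\in\Psi\}$ for some $r$.

Following the idea of [G], use as colours the countably many continuous functions $2^\omega\to\omega$. Assign distinct countable ordinals $\zeta=\zeta(\delta,\psi,\beta)\ge\delta$ to the triples in $\omega_1\times\Psi\times\omega_1$. Put
$$\lambda(\zeta)=\beta,\qquad U(\eta,\zeta)=\big(r\mapsto\psi(r)(\iota_\delta(\eta))\big)\quad(\eta<\delta),$$
and fill in the other values of $\lambda$ and $U$ arbitrarily.

Given $F$, choose $z_{\delta,\beta}\in\omega^\omega$ with $z_{\delta,\beta}(\iota_\delta(\eta))=F(\lambda(\eta),\beta)$ whenever $\eta<\delta$ and $\lambda(\eta)<\beta$. Choose one $r$ and maps $\psi_{\delta,\beta}\in\Psi$ with $\psi_{\delta,\beta}(r)=z_{\delta,\beta}$ for all $\delta,\beta$. Let $e$ be evaluation at $r$.

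Recursively put $h(\beta)=\zeta(\delta,\psi_{\delta,\beta},\beta)$, where $\delta$ is a countable ordinal containing $h[\beta]$. For $\gamma<\beta$,
$$e(U(h(\gamma),h(\beta)))=F(\lambda(h(\gamma)),\beta)=F(\gamma,\beta).$$

Finally, $\mathrm{CPA}_{\rm prism}$ includes $\mathfrak c=\omega_2$. It implies that fewer than $\mathfrak c$ continuous functions and their reflections cover $\mathbb R^2$ [CP]. ∎

### Part 2

Let $U$ be $(1,\omega)$-weakly universal. For finite $a\subseteq\omega$, let $U_a$ be the graph whose edges are the pairs with colour in $a$. If $(h,e)$ embeds a graph $F$ and $e$ is finite-to-one, then $h$ embeds $F$ in $U_{e^{-1}(1)}$. So the disjoint union of the countably many $U_a$ is a universal graph. This is impossible under stick + ¬CH, by [SS] (see also [G]).

It remains to know that stick holds in the Sacks model. This is due to Mildenberger [Mi]. In view of Corollary 3 we give an independent proof, adapting Baumgartner's argument for products (see [H]).

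**Proposition 11.** In the Sacks model, every uncountable $X\subseteq\omega_1$ has an infinite subset in $V$.

*Proof.* For a perfect tree $T\subseteq 2^{<\omega}$ and $t\in2^n$, let $T*t$ be the subtree obtained by following $t$ at the first $n$ splittings. Its stem has length at least $n$.

For finite $E\subseteq\omega_2$ and $\sigma\in(2^n)^E$, let $p*\sigma$ be $p$ with $p(\gamma)$ replaced by $p(\gamma)*\sigma(\gamma)$ for $\gamma\in E$. These conditions form a maximal antichain below $p$. Write $q\le_{E,n}p$ if $q*\sigma\le p*\sigma$ for all such $\sigma$. We use two standard facts [BL]:

* For dense open $D$, there is $q\le_{E,n}p$ with every $q*\sigma\in D$.
* Suppose $p_{j+1}\le_{H_j,n_j}p_j$, where the finite sets $H_j$ increase and cover all the supports, and the $n_j$ strictly increase. Then there is a fusion $q$ with $q\le_{H_j,n_j}p_j$ for all $j$.

Fix a name $\dot X$ for an uncountable subset of $\omega_1$. Call $(r,E,m)$ *rich* if, for uncountably many $\xi$, some $r'\le_{E,m}r$ forces $\xi\in\dot X$. This always holds when $E=\emptyset$.

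**Claim.** Given $p,E,n$, there are $q\le_{E,n}p$ and $\delta<\omega_1$ such that $(r,E,m)$ is rich whenever $m\in\omega$, $r\le q$, and $r\Vdash\xi\in\dot X$ for some $\xi\ge\delta$.

*Proof of the claim.* Assume $E\neq\emptyset$. We build a fusion sequence with $p_0=p$, $H_0=E$ and $n_0=n$.

A *$j$-pattern* is a map $\tau:(2^m)^E\to(2^{n_j})^{H_j}$, for some $m$, such that
$$\sigma\restriction\gamma=\sigma'\restriction\gamma\iff\tau(\sigma)\restriction\gamma=\tau(\sigma')\restriction\gamma\qquad(\gamma\le\omega_2).$$
Patterns are injective, so there are finitely many for each $j$. Say that $r$ *follows $\tau$ in $p'$* if $r*\sigma\le p'*\tau(\sigma)$ for all $\sigma$. Say that $\tau$ is *poor in $p'$* if only countably many ordinals are forced into $\dot X$ by conditions following $\tau$ in $p'$. Poorness passes to $\le_{H_j,n_j}$-extensions.

Choose $p_{j+1}\le_{H_j,n_j}p_j$ so that each $j$-pattern is either poor in $p_{j+1}$ or poor in no $\le_{H_j,n_j}$-extension of $p_{j+1}$. Let $q$ be the fusion. Let $\delta$ exceed all the countably many ordinals arising, for any $j$, from $j$-patterns poor in $p_{j+1}$.

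Suppose $r\le q$ forces $\xi\in\dot X$, where $\xi\ge\delta$, and $(r,E,m)$ is not rich. Both properties persist under $\le_{E,m}$-extension. Such extensions also preserve the first $m$ splitting levels of $r(\gamma)$ for $\gamma\in E$. So we may assume that each $r*\sigma$ decides these levels. Choose $j$ with $n_j$ above the lengths of all the decided nodes. Extending again, assume that each $r*\sigma$ is below some $q*\tau(\sigma)$, with $\tau(\sigma)\in(2^{n_j})^{H_j}$.

This $\tau$ is a $j$-pattern. If $\sigma\restriction\gamma=\sigma'\restriction\gamma$, then $(r*\sigma)\restriction\gamma=(r*\sigma')\restriction\gamma$, so $\tau(\sigma)\restriction\gamma=\tau(\sigma')\restriction\gamma$. If $\sigma$ and $\sigma'$ first differ at $\gamma$, the corresponding subtrees of $r(\gamma)$ separate below level $n_j$, so $\tau(\sigma)(\gamma)\ne\tau(\sigma')(\gamma)$.

Define $q'\le_{H_j,n_j}q$ recursively. For $\rho\in(2^{n_j})^{H_j\cap\gamma}$, specify $q'(\gamma)$ below $(q'\restriction\gamma)*\rho$ as follows.

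* If $\rho$ is not of the form $\tau(\sigma)\restriction\gamma$, use $q(\gamma)$.
* If it is of this form and $\gamma\notin H_j$, use $r(\gamma)$.
* If it is of this form and $\gamma\in H_j$, start with $q(\gamma)$. For each $\sigma$ with $\tau(\sigma)\restriction\gamma=\rho$, replace $q(\gamma)*\tau(\sigma)(\gamma)$ by $(r*\sigma)(\gamma)$.

The last instruction is unambiguous because $\tau$ is a pattern. By induction on $\gamma$, the conditions $(q'*\tau(\sigma))\restriction\gamma$ and $(r*\sigma)\restriction\gamma$ extend each other. This also shows that the replacements are forced to be subtrees.

Every condition following $\tau$ in $q'$ is therefore $\le_{E,m}r$. So $\tau$ is poor in $q'$, and hence in $p_{j+1}$. But $r$ follows $\tau$ in $p_{j+1}$ and forces $\xi\in\dot X$. This contradicts the choice of $\delta$ and proves the claim.

Call $r$ *$E$-good* if $(r',E,m)$ is rich for all $r'\le r$ and all $m$. Start with any condition $r_0$ and $E_0=\emptyset$. Given an $E_i$-good $r_i$, choose a finite $E_{i+1}\supseteq E_i$ by the usual bookkeeping of supports. The claim gives $q\le_{E_{i+1},i}r_i$ and $\delta$.

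Since $(q,E_i,i)$ is rich, some $r_{i+1}\le_{E_i,i}q$ forces into $\dot X$ an ordinal $\xi_i\ge\delta$ different from the earlier ones. By the claim, $r_{i+1}$ is $E_{i+1}$-good. The fusion of the $r_i$ forces $\{\xi_i:i\in\omega\}\subseteq\dot X$. ∎

By CH in $V$, stick holds in the Sacks model. This completes the proof of Theorem C.

We leave open whether there is a universal graph in the Mathias model.

## References

[A] U. Abraham, *Proper forcing*, in Handbook of Set Theory, Springer, 2010.

[BJ] T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[BL] J. Baumgartner and R. Laver, *Iterated perfect-set forcing*, Ann. Math. Logic 17 (1979).

[CP] K. Ciesielski and J. Pawlikowski, *Small coverings with smooth functions under the Covering Property Axiom*, Canad. J. Math. 57 (2005), 471–493.

[GGK] S. Geschke, M. Goldstern and M. Kojman, *Continuous Ramsey theory on Polish spaces and covering the plane by functions*, J. Math. Log. 4 (2004); arXiv:math/0205331.

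[G] O. Guzmán, *On $(1,\omega_1)$-weakly universal functions*, Fund. Math. 247 (2019); arXiv:1810.09072.

[H] M. Hrušák, *Life in the Sacks model*, Acta Univ. Carolin. Math. Phys. 42 (2001), 43–58.

[JS] H. Judah and S. Shelah, *The Kunen–Miller chart*, J. Symbolic Logic 55 (1990).

[L] R. Laver, *On the consistency of Borel's conjecture*, Acta Math. 137 (1976).

[Me] A. Mekler, *Universal structures in power $\aleph_1$*, J. Symbolic Logic 55 (1990).

[Mi] H. Mildenberger, *The club principle and the distributivity number*, J. Symbolic Logic 76 (2011), 34–46. Revised as *The club principle and a large continuum*, author's web page, 2024.

[S] S. Shelah, *On universal graphs without instances of CH*, Ann. Pure Appl. Logic 26 (1984), 75–87; and *Universal graphs without instances of CH: revisited*, Israel J. Math. 70 (1990).

[SS] S. Shelah and J. Steprāns, *Universal graphs and functions on $\omega_1$*, Ann. Pure Appl. Logic 172 (2021), 102986.
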